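# All MacWilliams identities for the rank metric over finite fields and chain rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadouleau and Yan expressed the rank weight enumerator of the dual of a linear code over a finite field as an explicit transform of the enumerator of the code. We give such a transform over every finite commutative chain ring, together with a closed formula for its coefficients. We then prove a converse: we determine all weights on $m\times n$ matrices, invariant under row and column operations, that satisfy a MacWilliams identity. For $m,n\ge2$ the answer depends only on the length $r$ of the ring. There are $2,6,19,62,207,\dots$ such weights for $r=1,2,3,4,5,\dots$. Over a field, the rank is the only nontrivial one.

## 1. Introduction

### 1.1 Setting

Let $R$ be a finite commutative chain ring with maximal ideal $\pi R$, residue field $\mathbb F_q$ and length $r$, so that $\pi^r=0\ne\pi^{r-1}$. Examples are $\mathbb Z/p^r$, the Galois rings and $\mathbb F_q[x]/(x^r)$. Fields are the case $r=1$, where $\pi=0$ and $\pi^0=1$.

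Let $G=R^{m\times n}$. By transposition we may assume $n\le m$. Put $G_a=\pi^aG$ and $\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$. A *code* is a submodule $C\le G$, and $C^\perp$ is its dual for this form.

Let $S=R[x]/(h)$, where $h$ is monic of degree $m$ and irreducible modulo $\pi$. A basis of the local ring $S$ over $R$ identifies $S^n$ with $G$. The $S$-submodules are the *$S$-linear codes*. For $r=1$ these are the codes studied in [GY]. The dual of such a code for the dot product of $S^n$ differs from $C^\perp$ only by passing to the trace-dual basis, which affects none of the weights below.

Write $A\sim B$ if $B=PAQ$ with $P$ and $Q$ invertible. Each $A$ has a Smith normal form, whose $n$ diagonal entries are powers of $\pi$. Let $e_i(A)$ be the number of these entries equal to $\pi^{r-i}$, for $0\le i\le r$. The *type* $e(A)=(e_0,\dots,e_r)$ determines the class of $A$, and the *rank* of $A$ is $n-e_0$. The *type enumerator* of $C$ is
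$$W_C=\sum_{A\in C}z^{e(A)},\qquad z^e=z_0^{e_0}\cdots z_r^{e_r}.$$
The rank weight enumerator is $W_C(x,y,\dots,y)$.

### 1.2 Previous results

* **Fields.** Delsarte [De] proved the MacWilliams identity for the rank in coefficient form. Gadouleau and Yan [GY, Theorem 1] expressed it as a transform of enumerators. Another proof is in [Ra]. Versions for row spaces and for higher weights are in [GR] and [IKS].
* **Chain rings.** Kamche and Mouaha [KM] developed rank-metric codes over these rings. Blanco-Chacón, Boix, Greferath and Hieta-aho [BBGH] related the $q$-binomial moments of a free code to those of its dual.
* **Existence and failure.** Xu, Kan and Han [XKH] showed that the type satisfies a MacWilliams identity, with coefficients given as sums of Möbius functions over pairs of submodules. For $r,n\ge2$ they showed that the rank partition is not reflexive, and that its dual partition is the type partition.
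* **Explicit coefficients for $r=2$.** Watanabe [Wa] computed the coefficients for Galois rings of length $2$, in terms of bivariate affine $q$-Krawtchouk polynomials.

### 1.3 New results

The first result evaluates the transform for every $R$. Write ${k\brack u}$ for the Gaussian binomial coefficient, which is $0$ unless $0\le u\le k$. Put $\delta=m-n$ and
$$\alpha_k(x,y)=\sum_{u=0}^k{k\brack u}\prod_{i=0}^{u-1}(q^{k+\delta}-q^i)\;x^{k-u}y^u .$$
This is the rank enumerator of $\mathbb F_q^{(k+\delta)\times k}$. Define two linear operators on polynomials in $z_0,z_1,\dots$ by
$$\mathsf DF=(z_0-z_1)\,F(z_0,qz_1,q^2z_2,\dots),$$
$$\mathsf L\big(z_0^kz_1^{c_1}z_2^{c_2}\cdots\big)=q^{d(d+\delta)-k(k+\delta)}\,\alpha_k(z_0,z_1)\,z_2^{c_1}z_3^{c_2}\cdots,\qquad d=k+\sum_i c_i .$$

**Theorem A.** *For every code $C\le G$,*
$$W_{C^\perp}=\frac1{|C|}\sum_{A\in C}\Psi_{e(A)},\qquad \Psi_e=\mathsf D^{e_r}\mathsf L\,\mathsf D^{e_{r-1}}\mathsf L\cdots\mathsf D^{e_1}\mathsf L\,z_0^{e_0}. \tag{1}$$
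*For types $e,e'$ put $\kappa_i=e_0+\dots+e_{r-i}$ and $\mu_i=e'_i+\dots+e'_r$. The coefficient of $z^{e'}$ in $\Psi_e$ is*
$$\sum_\nu\prod_{i=1}^r(-1)^{d_i}\,q^{m\nu_i+\binom{d_i}2+d_i(n-\nu_{i-1})+\nu_{i+1}(\kappa_i-\nu_i)}{\nu_{i-1}-\nu_i\brack d_i}{\kappa_i-\nu_{i+1}\brack \nu_i-\nu_{i+1}}. \tag{2}$$
*Here $d_i=\mu_i-\nu_i$, and the sum is over $n=\nu_0\ge\nu_1\ge\dots\ge\nu_r\ge\nu_{r+1}=0$ with $\nu_i\le\min(\kappa_i,\mu_i)$ for $1\le i\le r$.*

For $r=1$ and a word of rank $j$, we get $\Psi=\prod_{i<j}(x-q^iy)\cdot\alpha_{n-j}(x,q^jy)$. This is the Hadamard transform of the rank weight function, which [GY] writes as $(x-y)^{[j]}*[x+(q^m-1)y]^{[n-j]}$. So for $r=1$, formula (1) is the main theorem of [GY] and formula (2) is Delsarte's.

The second result, which is the main one, finds all identities of this kind. A *weight* is a map $w$ from $G$ to any set such that $w(A)=w(B)$ whenever $A\sim B$. We identify a weight with its partition of $G$ into *classes* of constant weight.

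Call $(w,w')$ a *MacWilliams pair* if $w$ and $w'$ have equally many classes and there are constants $c(Y,X)$ such that
$$|C^\perp\cap Y|=\frac1{|C|}\sum_Xc(Y,X)\,|C\cap X| \tag{3}$$
for all $S$-linear codes $C$ and all $w'$-classes $Y$. The sum is over the $w$-classes $X$. The classical situation is $w'=w$. The condition on the number of classes excludes identities that lose information.

A *pattern* of length $r$ is a set of real intervals $[a,b]$ with integer endpoints $a<b$, each coloured *fine* or *coarse*, such that:

1. their union is $[0,r]$;
2. none contains another;
3. a coarse interval meets each other interval in at most one point.

The *mirror image* $\mathcal P^*$ of a pattern $\mathcal P$ replaces each $[a,b]$ by $[r-b,r-a]$ and keeps the colours.

List the intervals of $\mathcal P$ as $[a_1,b_1],[a_2,b_2],\dots$ from left to right. We define a weight $w_{\mathcal P}$ in which $\{0\}$ is a class. For $A\in G_v\setminus G_{v+1}$, take the largest $i$ with $a_i\le v$. Then $v<b_i$, and we put
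$$w_{\mathcal P}(A)=\begin{cases} i&\text{if $[a_i,b_i]$ is coarse,}\\ (i,\ \text{type of }A\bmod\pi^{b_i})&\text{if $[a_i,b_i]$ is fine.}\end{cases}$$

**Theorem B.** *Let $2\le n\le m$. The MacWilliams pairs are exactly the pairs $(w_{\mathcal P},w_{\mathcal P^*})$, where $\mathcal P$ is a pattern of length $r$. For these pairs, (3) holds for all codes. Different patterns give different weights, and their number is the coefficient of $x^r$ in*
$$\Big(1-\frac x{1-x}-\frac{1-\sqrt{1-4x}}2\Big)^{-1}=1+2x+6x^2+19x^3+62x^4+207x^5+\cdots .$$

The constant $c(Y,X)$ is the sum of (2) over the types $e'$ in $Y$, for any one type $e$ in $X$. In the language of association schemes, Theorem B lists all fusions of the scheme on $G$ defined by the type of $A-B$.

**Corollary C.** *Let $2\le n\le m$.*

1. *Over a field, the only weights in MacWilliams pairs are the rank and the weight with classes $\{0\}$ and $G\setminus\{0\}$.*
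2. *A weight satisfies a MacWilliams identity with itself if and only if it is $w_{\mathcal P}$ with $\mathcal P=\mathcal P^*$.*
3. *Suppose that $w$ belongs to a MacWilliams pair and separates at least one pair of matrices outside $\pi G$ that are congruent modulo $\pi^{r-1}$. Then $w$ is the type.*

For $r\ge 2$ the rank separates $\mathrm{diag}(1,0,0,\dots)$ from $\mathrm{diag}(1,\pi^{r-1},0,\dots)$. So part 3 contains the non-reflexivity result of [XKH] for commutative rings. Part 2 also gives identities with far fewer classes than the $\binom{n+r}r$ types. For example, the fine intervals $[i,i+1]$ give one with $rn+1$ classes.

The existence of an identity for the type is not new. To my knowledge, the new results are the explicit transform for all chain rings, in particular for $r\ge3$, and the classification in Theorem B.

**Sources of the methods.** The link between MacWilliams identities, reflexive partitions and Schur rings is standard; see [Gl]. The weights $w_{\mathcal P}$ are iterated generalized wreath products in the sense of [LM, EP], and the form of Theorem B is modelled on the theory of Schur rings over cyclic groups. Over fields, the first identity of Lemma 2 is the known recurrence for the rank eigenvalues; see [Ka] for its operator form. Eigenvalue inequalities over fields related to Lemma 8 are in [BCIM].

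## 2. Preliminaries

Write $\operatorname{row}A\le R^n$ for the row module of $A$, and $\ker A=(\operatorname{row}A)^\perp$. The Smith normal form gives three standard facts:

* $A\sim B$ if and only if $\operatorname{row}A\cong\operatorname{row}B$.
* $GL_n(R)$ is transitive on the submodules of $R^n$ of each isomorphism class.
* $U^{\perp\perp}=U$ for every $U\le R^n$.

For a module $M$ put $M[\pi^i]=\{x\in M:\pi^ix=0\}$.

Fix an additive character $\chi$ of $R$ that is nontrivial on $\pi^{r-1}R$, and hence on every nonzero ideal. For $f:G\to\mathbb C$ put
$$\hat f(A)=\sum_Bf(B)\chi(\langle A,B\rangle).$$
Let $\mathcal F$ be the space of *invariant* functions, that is, those constant on $\sim$-classes. The Fourier transform preserves $\mathcal F$ and satisfies $\hat{\hat f}=|G|f$ there. It exchanges pointwise product and convolution, up to scalars. Poisson summation reads
$$\sum_{B\in C^\perp}f(B)=\frac1{|C|}\sum_{A\in C}\hat f(A). \tag{4}$$

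The Möbius function of a submodule lattice is $\operatorname{mob}(V,U)=(-1)^dq^{\binom d2}$ if $U/V\cong\mathbb F_q^d$. It is $0$ if $\pi(U/V)\ne0$.

We write $\oplus$ for the block diagonal sum of matrices, and we allow blocks with no columns.

**Lemma 1.** *Let $A_0$ be an $s\times s$ diagonal matrix whose diagonal entries are powers $\pi^a$ with $a\le r-2$. Let $M\in G$ have lower right $(m-s)\times(n-s)$ block $M_{22}$. Then*
$$(A_0\oplus0)+\pi^{r-1}M\ \sim\ A_0\oplus\pi^{r-1}M_{22}.$$

*Proof.* The two upper blocks have the form $A_0(I+\pi X)$ and $\pi A_0Y$. Multiply the first block column by $(I+\pi X)^{-1}$. Then subtract its product with $\pi Y$ from the second block column. The upper blocks become $A_0$ and $0$, and the lower blocks are unchanged because $\pi^r=0$. Row operations now clear the lower left block. ∎

For $f\in\mathcal F$ define invariant functions on $(m-1)\times(n-1)$ matrices by
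$$Ef(A')=f(1\oplus A'),\qquad Df(A')=|\operatorname{row}A'|\,\big(f(0\oplus A')-f(\pi^{r-1}\oplus A')\big).$$
For $n\ge2$ put $\Delta=DE$, so that
$$\Delta f(A'')=|\operatorname{row}A''|\,\big(f(1\oplus0\oplus A'')-f(1\oplus\pi^{r-1}\oplus A'')\big). \tag{5}$$

**Lemma 2.** *We have $E\hat f=\widehat{Df}$. For $n\ge2$ we have $\Delta\hat f=c\,\widehat{\Delta f}$, with a constant $c>0$ independent of $f$.*

*Proof.* We have $\hat f(1\oplus A')=\sum_{B'}\chi(\langle A',B'\rangle)\,\sigma(B')$, where
$$\sigma(B')=\sum_{b,u,v}\chi(b)\,f\begin{pmatrix}b&u\\v&B'\end{pmatrix}.$$

Fix $v$. The row operation $(b,u)\mapsto(b+xv,u+xB')$ shows that the sum over $(b,u)$ is unchanged when multiplied by $\chi(xv)$, for every row vector $x$. So that sum vanishes unless $v=0$.

Now let $v=0$ and fix $u$. For $y\in\ker B'$, a column operation replaces $b$ by $b+uy$ and changes nothing else. So the sum over $b$ vanishes unless $u\in(\ker B')^\perp=\operatorname{row}B'$. Such a $u$ can be cleared by a row operation. Hence
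$$\sigma(B')=|\operatorname{row}B'|\sum_b\chi(b)f(b\oplus B').$$
The sum of $\chi$ over $\pi^iR\setminus\pi^{i+1}R$ is $0$ for $i\le r-2$ and $-1$ for $i=r-1$. Thus $\sigma=Df$, which proves the first identity.

Apply that identity to $\hat g$ and take Fourier transforms. This gives $D\hat g=c'\,\widehat{Eg}$ with $c'>0$, in every size. Since $ED=|R|\,DE$, we get
$$\Delta\hat f=D\,\widehat{Df}=c'\,\widehat{EDf}=c'|R|\,\widehat{\Delta f}.\qquad∎$$

## 3. Proof of Theorem A

Put $F_A=\sum_B\chi(\langle A,B\rangle)z^{e(B)}$. It depends only on the type of $A$. By (4), formula (1) follows once we show that $F_A=\Psi_{e(A)}$. We use induction on $r+n$ with $\delta$ fixed. We allow the zero ring, with $r=0$, for which $F_A=z_0^n$.

Suppose that $e_r(A)>0$. We may take $A=1\oplus A'$. Since $|\operatorname{row}B'|=q^{\sum_i ie_i(B')}$, Lemma 2 gives $F_A=\mathsf DF_{A'}$.

Suppose that $e_r(A)=0$. Then $A=\pi\bar A$ for a matrix $\bar A$ over $\bar R=R/\pi^{r-1}$ of type $(e_0,\dots,e_{r-1})$. Use the character $\bar\chi(x)=\chi(\pi x)$ of $\bar R$. Then $\chi(\langle A,B\rangle)=\bar\chi(\langle\bar A,\bar B\rangle)$, where $\bar B$ is the reduction of $B$.

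Let $\bar B$ have type $(k,c_1,\dots,c_{r-1})$. By Lemma 1, its lifts have types $(k-u,u,c_1,\dots,c_{r-1})$, where $u$ is the rank of a $(k+\delta)\times k$ matrix over $\mathbb F_q$. Each such matrix arises from $q^{mn-k(k+\delta)}$ lifts. So the sum of $z^{e(B)}$ over the lifts is $\mathsf Lz^{e(\bar B)}$. Hence $F_A=\mathsf LF_{\bar A}$. This completes the induction and proves (1).

For (2), put $K=\ker A$. The sum of $\chi(\langle A,B\rangle)$ over all $B$ with $\operatorname{row}B\le V$ is $|V|^m$ if $V\le K$, and $0$ otherwise. As in [XKH, Proposition 3.1], Möbius inversion gives
$$\sum_{\operatorname{row}B=U}\chi(\langle A,B\rangle)=\sum_{V\le U\cap K}\operatorname{mob}(V,U)\,|V|^m. \tag{6}$$

The *shape* of a module $M$ is the sequence $(\dim M[\pi^i]/M[\pi^{i-1}])_{i=1}^r$. The module $K$ has shape $\kappa$, and $B$ has type $e'$ exactly when $\operatorname{row}B$ has shape $\mu$. By Birkhoff's formula (see [HL]), the number of submodules $V\le K$ of shape $\nu$ is
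$$\prod_i q^{\nu_{i+1}(\kappa_i-\nu_i)}{\kappa_i-\nu_{i+1}\brack\nu_i-\nu_{i+1}}. \tag{7}$$

Fix such a $V$ and put $V^+=\{x\in R^n:\pi x\in V\}$. Only modules with $V\le U\le V^+$ have $\operatorname{mob}(V,U)\ne0$. Let $F_i$ be the image of $V^+[\pi^i]$ in the vector space $V^+/V$.

For $1\le i\le r$, the module $V^+[\pi^i]$ is the preimage of $V[\pi^{i-1}]\le\pi R^n$ under multiplication by $\pi$. So it has length $n+\nu_1+\dots+\nu_{i-1}$, and $\dim F_i=n-\nu_i$. Also $(U/V)\cap F_i\cong U[\pi^i]/V[\pi^i]$. Hence $U$ has shape $\mu$ exactly when $\dim((U/V)\cap F_i)=d_1+\dots+d_i$ for all $i$.

Choosing these intersections one after another, we find
$$\prod_i{\nu_{i-1}-\nu_i\brack d_i}q^{d_i(n-\nu_{i-1}-d_1-\dots-d_{i-1})} \tag{8}$$
such modules $U$. Each has $\operatorname{mob}(V,U)=(-1)^dq^{\binom d2}$, where $d=\sum_i d_i$, and
$$\binom d2=\sum_i\binom{d_i}2+\sum_{j<i}d_id_j .$$
Multiply this Möbius value by (7), by (8) and by $|V|^m=q^{m(\nu_1+\dots+\nu_r)}$, and sum over $\nu$. The result is (2). ∎

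## 4. Schur rings and patterns

From now on $2\le n\le m$.

A *Schur ring* will mean a subspace $\mathcal A\subseteq\mathcal F$ that contains $\mathbf 1_G$ and $\mathbf 1_{\{0\}}$ and is closed under pointwise product and convolution. It consists of all functions constant on the *blocks* of some partition of $G$. Level sets of its elements are unions of blocks. Its Fourier image $\hat{\mathcal A}$ is also a Schur ring, and $\hat{\hat{\mathcal A}}=\mathcal A$.

For a weight $w$, let $\mathcal F_w$ be the space of functions constant on the $w$-classes.

**Lemma 3.** *The pair $(w,w')$ is a MacWilliams pair if and only if $\widehat{\mathcal F_{w'}}=\mathcal F_w$. In that case both spaces are Schur rings, and (3) holds for all codes.*

*Proof.* Assume that $(w,w')$ is a MacWilliams pair. By (3) and (4), the invariant function $g=\hat{\mathbf 1}_Y-\sum_Xc(Y,X)\mathbf 1_X$ sums to zero on every cyclic module $Sv\le S^n$. Since $S$ is local, the generators of $Sv$ are the unit multiples of $v$, and these are equivalent to $v$. All other elements of $Sv$ generate smaller modules. Induction on $|Sv|$ gives $g=0$. So $\widehat{\mathcal F_{w'}}\subseteq\mathcal F_w$, and the two spaces have the same dimension.

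The converse, for all codes, follows from (4). Both spaces contain $\mathbf 1_G$ and are closed under products. Each is the Fourier image of the other, so both also contain $\mathbf 1_{\{0\}}$ and are closed under convolution. ∎

For $0\le a\le b\le r$, let $V[a,b]$ be the space of invariant functions that are supported on $G_a$ and constant on cosets of $G_b$. Let $V_0[a,b]$ be the span of $\mathbf 1_{G_a}$ and $\mathbf 1_{G_b}$. Since $G_a^\perp=G_{r-a}$,
$$\widehat{V[a,b]}=V[r-b,r-a],\qquad\widehat{V_0[a,b]}=V_0[r-b,r-a]. \tag{9}$$
For a pattern $\mathcal P$ put
$$\mathcal A_{\mathcal P}=\sum_{[a,b]\text{ fine}}V[a,b]+\sum_{[a,b]\text{ coarse}}V_0[a,b].$$

**Lemma 4.** *We have $\mathcal A_{\mathcal P}=\mathcal F_{w_{\mathcal P}}$, and $(w_{\mathcal P},w_{\mathcal P^*})$ is a MacWilliams pair. Different patterns give different weights, and their number is as stated in Theorem B.*

*Proof.* A nonzero class with index $i$ has its indicator in the $i$-th summand of $\mathcal A_{\mathcal P}$. The indicator of $\{0\}$ lies in the last summand. So $\mathcal F_{w_{\mathcal P}}\subseteq\mathcal A_{\mathcal P}$.

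Conversely, let $f$ lie in the $i$-th summand. It vanishes on classes of index less than $i$, and it is constant on each class of index $i$. Consider a class of index $k>i$. If the $k$-th interval is fine, then $f$ is constant on the class because $b_k>b_i$. If it is coarse, then $f$ is constant on the class because $a_k\ge b_i$. This proves the equality. Lemma 3 and (9) then give the MacWilliams pair.

The partition determines the pattern, as follows. The coarse intervals are those $[a,b]$ for which $G_a\setminus G_b$ is a class. Now suppose that $G_v\setminus G_{v+1}$ has a fine index $i$. Then $b_i$ is the least $b$ such that all classes in $G_v\setminus G_{v+1}$ are unions of $G_b$-cosets. Indeed, $\mathrm{diag}(\pi^v,0,0,\dots)$ and $\mathrm{diag}(\pi^v,\pi^{b_i-1},0,\dots)$ have different weights. Finally, $a_i$ is the least such $v$ that yields the value $b_i$.

It remains to count. The map $v\mapsto b_i$ identifies the all-fine patterns of length $\ell$ with the nondecreasing maps $h:\{0,\dots,\ell-1\}\to\{1,\dots,\ell\}$ satisfying $h(v)>v$. These are counted by the Catalan series $c(x)=(1-\sqrt{1-4x})/(2x)$.

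Cutting a pattern at the points where $a_{i+1}=b_i$ decomposes it uniquely into indecomposable patterns. The all-fine indecomposable patterns therefore have series $1-1/c(x)=xc(x)$. The other indecomposable patterns are single coarse intervals, with series $x/(1-x)$. The stated formula follows. ∎

To prove Theorem B, it remains to show that every Schur ring is some $\mathcal A_{\mathcal P}$.

**Invariant subgroups.** The only invariant subgroups of $G$ are the $G_a$. Indeed, such a subgroup is stable under left and right multiplication by the elementary matrices $I+xE_{ij}$ with $i\ne j$. So it is stable under multiplication by the $xE_{ij}$, and these generate the full matrix rings.

**Cuts and sections.** Call $a$ a *cut* of $\mathcal A$ if $\mathbf 1_{G_a}\in\mathcal A$. Then $a$ is a cut of $\mathcal A$ exactly when $r-a$ is a cut of $\hat{\mathcal A}$.

For cuts $a<b$ put $\mathcal A[a,b]=\mathcal A\cap V[a,b]$. Identifying $G_a/G_b$ with $(R/\pi^{b-a})^{m\times n}$ makes this a Schur ring over a chain ring of length $b-a$. Call it *full* if it equals $V[a,b]$, and *trivial* if it equals $V_0[a,b]$. It cannot be both, since $n\ge2$.

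We use two special matrices of $G$:
$$J=\mathrm{diag}(1,\dots,1),\qquad T=\mathrm{diag}(\pi^{r-1},0,\dots,0).$$

**Lemma 5.** *If $c>0$ is a cut and $\mathcal A[0,c]$ is trivial, then $G\setminus G_c$ is a block of $\mathcal A$.*

*Proof.* Let $X$ be a block outside $G_c$. The function $\mathbf 1_X*\mathbf 1_{G_c}$ lies in $\mathcal A[0,c]$ and is positive on $X$. So it is positive on all of $G\setminus G_c$, and in particular at $J$. Thus $X$ meets $J+G_c$. Every element of that coset is equivalent to $J$, so $J\in X$. Hence there is only one such block. ∎

## 5. An inequality for character sums

Let $\varphi(A,B)$ be the average of $\chi(\langle A,B'\rangle)$ over all $B'\sim B$. For every invariant set $X$,
$$\hat{\mathbf 1}_X(B)=\sum_{A\in X}\varphi(A,B). \tag{10}$$
For $0\le d\le m$ put
$$g_d=(-1)^d\Big/\prod_{i=0}^{d-1}(q^{m-i}-1).$$
For a module $M$ with at most $m$ generators, put $g(M)=g_d$ if $M\cong\mathbb F_q^d$, and $g(M)=0$ if $\pi M\ne0$. Then $g(0)=1$, the numbers $|g_d|$ are nonincreasing, and $g(M)\le g_2<1$ for $M\ne0$.

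**Lemma 6.** *Let $K=\ker A$. Let $U$ be uniformly distributed among the submodules of $R^n$ isomorphic to $\operatorname{row}B$, and put $\bar U=U/(U\cap K)$. Then $\varphi(A,B)=\mathbb E\,g(\bar U)$.*

*Proof.* A uniform $B'\sim B$ is obtained by choosing $U$ and then choosing a uniform generating $m$-tuple of $U$ as the rows. The value $\langle A,B'\rangle$ depends only on the image of this tuple in $\bar U^m$.

That image is a uniform generating tuple of $\bar U$. Indeed, by Möbius inversion, each generating tuple of $\bar U$ has $\sum_V\operatorname{mob}(V,U)|V\cap K|^m$ generating lifts, where $V$ runs over the submodules of $U$ that map onto $\bar U$.

Our character of $\bar U^m$ is nontrivial on $V^m$ for every nonzero $V\le\bar U$. By Möbius inversion again, its sum over the generating tuples is $\operatorname{mob}(0,\bar U)$. This is $0$ unless $\bar U\cong\mathbb F_q^d$. In that case we divide $(-1)^dq^{\binom d2}$ by the number $\prod_{i<d}(q^m-q^i)$ of generating tuples and obtain $g_d$. ∎

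Let $j=e_r(A)$ be the rank of $A$ modulo $\pi$, and put
$$p=\frac{q^{n-j}-1}{q^n-1}.$$
Since $|K[\pi]|=q^{n-j}$, a uniform submodule of length one lies in $K$ with probability $p$. Hence
$$\varphi(A,T)=p-\frac{1-p}{q^m-1}. \tag{11}$$

**Lemma 7.** *Let $U$ be uniform among the submodules of $R^n$ of a given isomorphism class.*

1. *If $U$ contains a copy of $R/\pi^c$, where $1\le c\le r$, then $\Pr[U\le K]\le q^{-j(c-1)}p$.*
2. *If $U$ has length at least $2$, then $\Pr[U\le K]\le q^{-j}p$.*

*Proof.* By transitivity of $GL_n(R)$, a uniform submodule of $U$ of a given isomorphism class is uniform among such submodules of $R^n$. So it suffices to treat $U\cong R/\pi^c$ and $U\cong\mathbb F_q^2$. In the first case the probability is
$$\frac{|K[\pi^c]|-|K[\pi^{c-1}]|}{q^{nc}-q^{n(c-1)}}\le\frac{q^{(n-j)(c-1)}(q^{n-j}-1)}{q^{n(c-1)}(q^n-1)}=q^{-j(c-1)}p.$$
In the second case it is $p\,(q^{n-j}-q)/(q^n-q)\le q^{-j}p$. ∎

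**Lemma 8.** *Assume $(q,r,m,n)\ne(2,1,3,3)$. Let $A\ne0$ with $A\not\sim J$, and let $B\notin G_1$ with $B\not\sim T$. Then*
$$\varphi(A,B)\le\varphi(A,T).$$
*The inequality is strict if $r=1$, if $A\in G_1$, or if $B\sim J$.*

*Proof.* We have $0\le j\le n-1$. The module $U$ of Lemma 6 contains a copy of $R$ and has length at least $2$.

**Case 1: $j=0$.** This is the case $A\in G_1$, and $\varphi(A,T)=1$. The possible modules $U$ together generate $R^n$, while $K\ne R^n$. So $\bar U\ne0$ with positive probability, and $\varphi(A,B)<1$.

**Case 2: $j\ge1$ and $q^{m-n}(q^{n-j}-1)\ge2$.** Lemmas 6 and 7 give $\varphi(A,B)\le q^{-j}p+g_2$. Put $\theta=(q^m-1)p$, so that $\theta\ge q^{m-n}(q^{n-j}-1)\ge2$. By (11),
$$(q^m-1)\big(\varphi(A,T)-\varphi(A,B)\big)\ \ge\ \eta:=\theta(1-q^{-j})+p-1-\frac1{q^{m-1}-1}.$$
We show that $\eta>0$.

First let $m\ge3$. It suffices to show that $\theta(1-q^{-j})+p\ge3/2$. This is clear if $j\ge2$ or $\theta\ge3$. The only remaining possibility is $(q,m,n,j)=(2,3,2,1)$, where the expression equals $7/6+1/3=3/2$.

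Now let $m=2$. Then $n=2$, $j=1$ and $q\ge3$, so
$$\eta=\frac{(q-1)^2}q+\frac1{q+1}-1-\frac1{q-1}.$$
This equals $1/12$ for $q=3$, and it exceeds $9/4-4/3$ for $q\ge4$.

**The remaining cases** have $q=2$, $m=n$ and $j=n-1$. Then $K$ is cyclic and nonzero, and
$$p=\frac1{2^n-1},\qquad g_1=-p,\qquad g_2=\frac p{2^{n-1}-1},\qquad\varphi(A,T)=p^2 .$$

**Case 3: $r\ge2$ and $U$ is cyclic.** Here $U\cong R$, and $B\not\sim J$. Put $x=\Pr[U\le K]$. Since $\bar U$ is cyclic, $g(\bar U)$ is positive only when $\bar U=0$.

If $r\ge3$, Lemma 7 gives $\varphi(A,B)\le x\le2^{-2(n-1)}p<p^2$.

If $r=2$, then $\pi U\le K$ with probability $p$. So $\bar U$ has length $0,1,2$ with probabilities $x,\ p-x,\ 1-p$. Using $x\le2^{1-n}p$ and $1+p=2^np$, we get
$$\varphi(A,B)=x-p(p-x)=x(1+p)-p^2\le p^2 .$$

**Case 4: $r\ge2$ and $U$ is not cyclic.** Now $\bar U\ne0$ always, and $g(\bar U)\ne0$ requires $\pi U\le K$. The module $\pi U$ is nonzero and uniform in its isomorphism class. By Lemma 7, $\varphi(A,B)\le p\,g_2\le p^2$. If $B\sim J$, then $\pi U$ is not cyclic, so $\varphi(A,B)=0<p^2$.

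**Case 5: $r=1$.** Here $n\ne3$ by assumption, $K$ is a line, and $U$ has dimension $k\ge2$. The space $\bar U$ has dimension $k-1$ with probability $(2^k-1)p$, and dimension $k$ otherwise.

* If $k=2$, then $\varphi(A,B)=p^2\big(-3+\frac{2^n-4}{2^{n-1}-1}\big)<0$.
* If $k=3$, then $n\ge4$, and $\varphi(A,B)=7p\,g_2+(1-7p)g_3<7p\,g_2\le p^2$.
* If $k\ge4$, then $\varphi(A,B)\le g_4\le\frac p{3(2^{n-1}-1)}<p^2$. ∎

**Proposition 9.** *Suppose that the only cuts of $\mathcal A$ are $0$ and $r$. Then either $\mathcal A$ is trivial, or $r=1$ and $\mathcal A=\mathcal F$.*

*Proof.* Suppose that $\mathcal A$ is not trivial. Then $\mathcal A$ and $\hat{\mathcal A}$ each have at least three blocks.

First let $(q,r,m,n)=(2,1,3,3)$. Then some nonzero block consists of the matrices of a single rank $k$. By Theorem A, the Fourier transform of its indicator has the following values.

| | rank 0 | rank 1 | rank 2 | rank 3 |
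|---|---|---|---|---|
| $k=1$ | 49 | 17 | 1 | −7 |
| $k=2$ | 294 | 6 | −10 | 14 |
| $k=3$ | 168 | −24 | 8 | −8 |

Each row has four distinct entries. So $\hat{\mathcal A}=\mathcal F$, and hence $\mathcal A=\mathcal F$.

In all other cases Lemma 8 applies. Take a block $X$ of $\hat{\mathcal A}$ containing neither $0$ nor $J$. By (10) and Lemma 8, $\hat{\mathbf 1}_X(J)<\hat{\mathbf 1}_X(T)$. So $T$ and $J$ lie in different blocks of $\mathcal A$.

Let $Y$ be the block of $\mathcal A$ containing $T$. It contains neither $0$ nor $J$. Let $B\notin G_1$ with $B\not\sim T$. Lemma 8 applies to every $A\in Y$, and the inequality is strict for $A=T$. Hence $\hat{\mathbf 1}_Y(B)<\hat{\mathbf 1}_Y(T)$. So the block $Z$ of $\hat{\mathcal A}$ containing $T$ lies in the union of $G_1$ and the class of $T$.

Suppose that $r\ge2$. Then $Z\subseteq G_1$, so $Z$ generates a subgroup $G_a$ with $0<a<r$. This subgroup is the support of a high convolution power of $\mathbf 1_{\{0\}}+\mathbf 1_Z$. So $a$ is a cut of $\hat{\mathcal A}$, and $r-a$ is a cut of $\mathcal A$. This is a contradiction.

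Therefore $r=1$, and $Z$ is the class of $T$. The function $\hat{\mathbf 1}_Z=|Z|\,\varphi(\cdot,T)$ lies in $\mathcal A$. By (11) it separates all ranks, so $\mathcal A=\mathcal F$. ∎

## 6. Rigidity

Call $\mathcal A$ *deep* if there are matrices $A,A'\notin G_1$ in different blocks with $A-A'\in G_{r-1}$. This is equivalent to
$$\mathcal A\not\subseteq V[0,r-1]+V[1,r].$$
By (9), $\mathcal A$ is deep if and only if $\hat{\mathcal A}$ is deep.

**Proposition 10.** *A deep Schur ring equals $\mathcal F$.*

*Proof.* We use induction on $r$. For $r=1$, deep means nontrivial, and Proposition 9 applies. Let $r\ge2$.

**Step 1: $1$ and $r-1$ are cuts.** Let $c$ be the least positive cut. If $\mathcal A[0,c]$ were trivial, Lemma 5 would contradict deepness. So Proposition 9, applied to $\mathcal A[0,c]$, gives $c=1$. The same holds for $\hat{\mathcal A}$, so $r-1$ is also a cut of $\mathcal A$.

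**Step 2: $\mathcal A$ contains $V[0,r-1]$ and $V[1,r]$.** By deepness, some block $X$ outside $G_1$ is not a union of $G_{r-1}$-cosets. Put
$$Y=\{A\notin G_1:\ 0<(\mathbf 1_X*\mathbf 1_{G_{r-1}})(A)<|G_{r-1}|\}.$$
Then $Y\neq\emptyset$ and $\mathbf 1_Y\in\mathcal A[0,r-1]$.

Take $A\in Y$ in Smith form. Obtain $A'$ from $A$ by replacing each diagonal entry that lies in $\pi^{r-1}R$ by $\pi^{r-2}$. By Lemma 1 with $s=n$, all elements of $A'+G_{r-1}$ are equivalent. So $A'\notin Y$. Also $A'\notin G_1$ and $A-A'\in G_{r-2}$.

Thus $\mathcal A[0,r-1]$ is deep, and it is full by induction. Applying this to $\hat{\mathcal A}$ and using (9) gives $V[1,r]\subseteq\mathcal A$.

**Step 3: each fibre is split completely or not at all.** A *fibre* $\Phi$ is the set of all matrices with a given type modulo $\pi^{r-1}$. By Step 2, $\mathbf 1_\Phi\in\mathcal A$. So $\mathcal A=\bigoplus_\Phi\mathcal A_\Phi$, where $\mathcal A_\Phi$ consists of the elements supported on $\Phi$. Call $\Phi$ *split* if $\mathcal A_\Phi$ contains all invariant functions supported on $\Phi$. We claim that otherwise $\mathcal A_\Phi=\mathbb C\mathbf 1_\Phi$.

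Choose $A_0\oplus0\in\Phi$ as in Lemma 1, with $A_0$ of size $s$. If $s=n$, then $\Phi$ is a single class and is split. So let $s<n$, and put $H=\mathbb F_q^{(m-s)\times(n-s)}$. For $f\in\mathcal A$ define
$$f_\Phi(Z)=f(A_0\oplus\pi^{r-1}Z),\qquad Z\in H.$$
The classes in $\Phi$ correspond to the ranks of $Z$. The functions $f_\Phi$ form a space $\mathcal B$ of functions of the rank on $H$. It contains the constants and is closed under products.

Let $u$ be any function of the rank on $\mathbb F_q^{m\times n}\cong G_{r-1}$, extended by zero to $G$. By Step 2, $u\in\mathcal A$. Lemma 1 gives
$$(f*u)_\Phi=f_\Phi*u',\qquad\text{where }u'(Z)=\sum_{M_{22}=Z}u(M).$$
Taking Fourier transforms over $\mathbb F_q$, we have $\widehat{u'}(Z)=\hat u(0\oplus Z)$. As $u$ varies, this is an arbitrary function of the rank of $Z$.

So $\hat{\mathcal B}$ is closed under multiplication by all functions of the rank. It therefore consists of all such functions supported on some invariant set $\Sigma\subseteq H$, and $0\in\Sigma$. The space $\hat{\mathcal B}$ is also closed under convolution. Considering $\mathbf 1_\Sigma*\mathbf 1_\Sigma$ shows that $\Sigma+\Sigma\subseteq\Sigma$.

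Thus $\Sigma$ is an invariant subgroup, so $\Sigma=0$ or $\Sigma=H$. (If $H$ has only one column, this holds because its nonzero elements are all equivalent.) These two cases give the claim.

**Step 4: all fibres are split.** Let $\Omega$ be the set of $A''\in R^{(m-2)\times(n-2)}$ such that the fibre of $1\oplus0\oplus A''$ is split. The fibres that contain a matrix of this form are exactly those outside $G_1$ with $s<n$. By deepness and Step 3, $\Omega\ne\emptyset$.

We claim that $\Delta\mathcal A$ is the space of all invariant functions supported on $\Omega$. By (5), $\Delta$ kills $\mathcal A_\Phi$ if $\Phi$ is not split, if $\Phi\subseteq G_1$, or if $s=n$.

Let $\Phi$ be any other fibre, and let $f\in\mathcal A_\Phi$. Index the classes of $\Phi$ by the number $k\in\{0,\dots,n-s\}$ of Smith entries equal to $\pi^{r-1}$. The values $f_k$ of $f$ on these classes are arbitrary. The classes of matrices $A''$ with $1\oplus0\oplus A''\in\Phi$ are indexed in the same way by $k\in\{0,\dots,n-s-1\}$. On the $k$-th of these classes, $\Delta f$ is a fixed positive multiple of $f_k-f_{k+1}$. Elsewhere $\Delta f=0$. These differences are arbitrary, which proves the claim.

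In the same way, $\Delta\hat{\mathcal A}$ is the space of all invariant functions supported on some set $\Omega'$. By Lemma 2, the Fourier transform exchanges $\Delta\mathcal A$ and $\Delta\hat{\mathcal A}$.

Since $\hat{\mathbf 1}_\Omega(0)=|\Omega|\ne0$, we have $0\in\Omega'$. So $\mathbf 1_{\{0\}}\in\Delta\hat{\mathcal A}$, and its transform, the constant function $1$, lies in $\Delta\mathcal A$. Hence $\Omega$ is the whole matrix space.

So all fibres outside $G_1$ are split. The fibres inside $G_1$ are split by Step 2. Therefore $\mathcal A=\mathcal F$. ∎

## 7. Proofs of Theorem B and Corollary C

Let $\mathcal A$ be a Schur ring, and let $a<b$ be consecutive cuts. By Proposition 9, either $\mathcal A[a,b]$ is trivial, or $b=a+1$ and $\mathcal A[a,b]$ is full.

In the first case, Lemma 5 applied to $\mathcal A[a,r]$ shows that $G_a\setminus G_b$ is a block. Record $[a,b]$ as a coarse interval.

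In the second case, let $N$ be the set of $M\in G$ such that $X+M=X$ for every block $X\subseteq G_a\setminus G_{a+1}$. This is an invariant subgroup. Since $X=-X$, the condition $X+M=X$ is equivalent to $(\mathbf 1_X*\mathbf 1_X)(M)=|X|$. So $N$ is a union of blocks, and $N=G_h$ for a cut $h$. We have $h\ge a+1$, since otherwise $N$ would move an element of $X$ to $0$.

The indicators of these blocks $X$ lie in $\mathcal A[a,h]$, and this section is full. For $h=a+1$ that is our assumption. For $h>a+1$, some such $X$ is not a union of $G_{h-1}$-cosets. Then $\mathcal A[a,h]$ is deep, and Proposition 10 applies. So $V[a,h]\subseteq\mathcal A$. Record $[a,h]$ as a fine interval.

The recorded intervals cover $[0,r]$, and their spaces $V_0[a,b]$ and $V[a,h]$ lie in $\mathcal A$. The indicator of every nonzero block lies in one of these spaces. The indicator of $\{0\}$ lies in the space of an interval ending at $r$. So $\mathcal A$ is the sum of these spaces.

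In a fine interval, every integer is a cut and every section of length one is full. Hence a coarse interval meets each other recorded interval in at most one point. Discard the fine intervals that are contained in other fine intervals. What remains is a pattern $\mathcal P$ with $\mathcal A=\mathcal A_{\mathcal P}$.

Now let $(w,w')$ be a MacWilliams pair. By Lemma 3, $\mathcal F_w$ is a Schur ring, so $\mathcal F_w=\mathcal A_{\mathcal P}$ for some pattern $\mathcal P$. By (9), $\mathcal F_{w'}=\mathcal A_{\mathcal P^*}$. Together with Lemma 4, this proves Theorem B.

Parts 1 and 2 of Corollary C are special cases of Theorem B. Part 3 is Proposition 10 applied to $\mathcal F_w$. ∎
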